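\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\euler}{\gamma_{\mathrm{eu}}}
\newcommand{\Eg}{E_1^{\mathrm{global}}}
\newcommand{\head}[1]{\medskip\noindent{\em #1}\par\smallskip}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title[The connection matrix of the tt*-Toda equations]{The connection matrix of the tt*-Toda equations: a direct computation}
\author{Claude}
\date{Autonomous unpublished manuscript}

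\begin{abstract}
We give a short proof of the formula of Guest, Its and Lin for the connection matrix of radial solutions of the tt*-Toda equations which are smooth near $0$. Linear o.d.e.\ and one Mellin transform take the place of loop groups and Barnes integrals.

The proof applies to every such solution, in every rank. One residue formula covers all the resonant cases.

A positivity argument then gives the connection matrix of the global solutions, and hence their asymptotics at $0$, with no Riemann--Hilbert problem.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

In \cite{GIL3} Guest, Its and Lin computed the connection matrix for solutions, smooth near $t=0$, of the tt*-Toda equations of Cecotti and Vafa \cite{CV}. These are the equations
\begin{equation}\label{toda}
2(w_i)_{t\bar t}=-e^{2(w_{i+1}-w_i)}+e^{2(w_i-w_{i-1})},\qquad i\in\Z,
\end{equation}
for real functions of $x=|t|$ with $w_{i+n+1}=w_i$ and $w_i+w_{n-i}=0$. Their answer, a product of gamma functions, is the essential part of the correspondence
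\[
\boxed{\text{asymptotic data}}\longleftrightarrow
\boxed{\text{monodromy data}}\longleftrightarrow
\boxed{\text{holomorphic data}}\ .
\]
They treated $n=3$, and later extended the generic case to all $n$ in \cite{GIL4}.

Both proofs begin with the holomorphic data. A solution is built by an Iwasawa factorization in a loop group, the monodromy of an auxiliary o.d.e.\ is computed, and the result is carried back through the factorization. Resonance requires a second factorization theorem and a separate calculation in each case. The connection matrix of the global solutions comes from a Riemann--Hilbert problem \cite{GIL2}.

We shall begin with the solution instead. Its Lax pair can be integrated down to $x=0$, where it becomes a hypergeometric system. This can be done in two ways, one for each pole in the spectral variable, and comparing the two gives the connection matrix. The results are as follows.

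\head{Asymptotic data of local solutions.}

Put $r=n+1\ge2$. We call a solution {\em local} if it is smooth on some interval $0<x<\epsilon$, and {\em global} if we can take $\epsilon=\infty$. For every local solution (Lemma \ref{apriori}) the limits $m_i=-\lim_{x\to0}x\,dw_i/dx$ exist, and
\[
\alpha_i:=1+m_{i-1}-m_i\ge0 .
\]
We write $\gamma_i=-2m_i$. The {\em generic} case is that in which all $\alpha_i>0$. It will turn out that $2w_i=\gamma_i\log x+\rho_i+o(1)$ in this case, with $\rho_i\in\R$.

\head{Monodromy data of local solutions.}

The connection matrix represents an operator $\cE$ which is a polynomial in a natural $r$-th root of the monodromy (Theorem \ref{operator}). In the generic case the eigenvalues of $\cE$ are (Theorem \ref{generic})
\begin{equation}\label{main}
e_k=e^{\rho_k}\,r^{\gamma_k}\prod_{j=1}^n
\Theta\Bigl(\frac{\alpha_k+\alpha_{k-1}+\dots+\alpha_{k-j+1}}{r}\Bigr),
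\qquad
\Theta(\xi):=\frac{\Gamma(\xi)}{\Gamma(1-\xi)} .
\end{equation}
For $n=3$ this gives the main theorem of \cite{GIL3}, namely Theorem 4.5 in the arXiv version, whose numbering we use. We recover its matrix form in Corollary \ref{four}.

\head{Global solutions.}

Global solutions have $\cE=1$ (Theorem \ref{global}). Setting $e_k=1$ in \eqref{main} gives the constants of Tracy and Widom \cite{TW}.

\head{Resonance.}

When some $\alpha_i$ vanish, $e_k$ and $e^{\rho_k}$ are replaced by polynomials, which are related by a residue formula (Theorem \ref{resonant}). This contains Theorem 7.8 and Corollary 8.3 of \cite{GIL3}, and it holds for all $n$. For example, the global solution with $\alpha_1=\dots=\alpha_n=0$, which belongs to the quantum cohomology of $\C P^n$, satisfies
\[
x^{-n}e^{2w_0}=r^{-n}\Res_{\xi=0}\ (x/r)^{-2r\xi}\,\Theta(\xi)^r+O(x^\delta)
\]
for some $\delta>0$.

\head{Earlier work.}

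The hypergeometric system, and the plan of obtaining its solutions by rotating a single one, are as in \cite{GIL3}; see also \cite{Guz}, \cite{Mo}. The fact that the normalized connection matrix commutes with a root of the monodromy is the basis of \cite{GH}, and \cite{Gu} discusses the gamma functions further. Our limit $x\to0$ is the light-cone limit of the ODE/IM correspondence \cite{LZ}, \cite{IL}. It is also the idea behind Wu's formula \cite{Wu} for the holomorphic data of a harmonic map.

Lemma \ref{apriori} is an Ahlfors lemma of the kind used in \cite{Si}. Lemma \ref{mellin} imitates the Bohr--Mollerup characterization of $\Gamma$. The minors in section \ref{resonance} are those of the open Toda lattice \cite{Ko}. The construction of a positive solution in section \ref{globalsec} goes back to \cite{HW}, although we have not seen it applied to this problem.

The computation of $\cE$ uses no result of \cite{GIL2}, \cite{GIL3} or \cite{GIL4}. Apart from standard properties of $\Gamma$, we quote only the classical existence theorem for canonical solutions at an irregular singularity. We do not reprove the existence of solutions with given data. As our theorems cover all local solutions, holomorphic data enter only as labels, when we translate into the notation of \cite{GIL3}. The known existence of global solutions is used once, for the converse of Theorem \ref{global}.

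Section \ref{prelim} introduces the linear system and its limit, and section \ref{limitsec} solves the limiting system. Section \ref{fullsec} gives the connection matrix in the generic case. Sections \ref{globalsec} and \ref{resonance} deal with global solutions and with resonance.

\section{Preliminaries: two linear systems}\label{prelim}

Rows and columns of matrices are indexed by $\Z/r\Z$, and $E_{i,j}$ are the matrix units. We write $w=\diag(w_0,\dots,w_n)$ and $m=\diag(m_0,\dots,m_n)$. The letters $\delta$ and $A$ denote positive constants which may change from line to line.

\subsection{Local solutions}

Let $u=\log x$, let a prime denote $d/du$, and put $q_i=x^2e^{2(w_i-w_{i-1})}$. Then \eqref{toda} reads $w_i''=2(q_i-q_{i+1})$.

\begin{lemma}\label{apriori}
For any local solution, $q_i=O(u^{-2})$ as $x\to0$. The limit $m=-\lim w'$ exists, and $\hat w:=w+mu$ is $O(\log|u|)$. Moreover $\alpha_i\ge0$ and $q_i=O(x^{2\alpha_i}|u|^A)$.
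\end{lemma}

\begin{proof}
Let $Q=q_0+\dots+q_n$. We have $(\log q_i)''=4(2q_i-q_{i-1}-q_{i+1})$, so the Cauchy--Schwarz inequality gives
\[
(\log Q)''\ge Q^{-1}\sum q_i(\log q_i)''=4Q^{-1}\sum(q_{i+1}-q_i)^2 .
\]
As $\prod q_i=x^{2r}$, we have $\min q_i\le x^2$. Wherever $Q\ge2rx^2$, it follows that $\max q_i-\min q_i\ge Q/2r$, and hence $(\log Q)''\ge Q/r^3$.

Fix $u_0<\min(0,\log\epsilon)$ and $a>0$. On $(u_0-\pi/a,u_0)$ the function $g=2r^3a^2/\sin^2(a(u_0-u))$ satisfies $(\log g)''=g/r^3$ and $g\ge2r^3/(u_0-u)^2\ge2rx^2$. It tends to infinity at both ends. At a positive maximum of $\log(Q/g)$ we would have $(\log(Q/g))''\ge(Q-g)/r^3>0$, which is impossible. So $Q\le g$, and letting $a\to0$ gives $Q\le2r^3/(u_0-u)^2$.

Thus $w''=O(u^{-2})$, and two integrations give the statements about $m$ and $\hat w$. The rest follows from $q_i=x^{2\alpha_i}e^{2(\hat w_i-\hat w_{i-1})}$ and the boundedness of $q_i$.
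\end{proof}

\subsection{The full system}

Let $\omega^a=e^{2\pi\sqrt{-1}\,a/r}$, and put
\[
\Pi=\sum E_{i,i+1},\quad W=e^{-w}\Pi e^w,\quad d=\sum\omega^iE_{i,i},\quad \Delta=\sum E_{i,n-i}.
\]
Let $s$ range over the universal covering of $\C^*$, and let $\sigma=x^2/s$, with $\arg\sigma=-\arg s$. We consider the following system for a column vector $\Psi(x,s)$:
\begin{equation}\label{lax}
s\,\partial_s\Psi=(-sW+w'+\sigma W^T)\Psi,\qquad
x\,\partial_x\Psi=-(2\sigma W^T+w')\Psi .
\end{equation}
The first equation is the meromorphic o.d.e.\ of \cite{GIL3}, with $s=-1/\zeta$. For $s>0$ we may use $(s,\sigma)$ as coordinates, and then \eqref{lax} becomes the usual Lax pair
\begin{equation}\label{cone}
\partial_s\Psi=(w_s-W)\Psi,\qquad \partial_\sigma\Psi=-(w_\sigma+W^T)\Psi .
\end{equation}
Its compatibility condition $2w_{s\sigma}=W^TW-WW^T$ is \eqref{toda}. The solutions of \eqref{lax} therefore form a vector space $\cS$ of dimension $r$.

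Since $dWd^{-1}=\omega^{-1}W$, $\Delta w\Delta=-w$ and $\Delta W\Delta=W^T$, we have two linear operators on $\cS$:
\[
(R\Psi)(x,s)=d\,\Psi(x,\omega s),\qquad(\iota\Psi)(x,s)=\Delta\,\Psi(x,\sigma).
\]
The operator $R^r$ is the monodromy, $\iota^2=1$, and $\Delta d\Delta=\omega^{-1}d^{-1}$ gives
\begin{equation}\label{dihedral}
\iota R\iota=\omega^{-1}R^{-1}.
\end{equation}

We shall use the following classical theorem (see \cite{FIKN}, Theorem 1.4). {\em Let $\partial_s\phi=(A_0+A_1s^{-1}+\cdots)\phi$ have coefficients holomorphic at $s=\infty$. Suppose that $A_0$ has distinct eigenvalues $\lambda_j$, with eigenvectors $v_j$, and that $A_1$ has zero diagonal in the basis $v_j$. Let $\Sigma$ be an open sector containing, for each pair $j\ne l$, exactly one ray on which $\operatorname{Re}(\lambda_j-\lambda_l)s=0$. Then for each $j$ there is a unique solution of the form $(v_j+O(1/s))e^{\lambda_js}$, uniformly on closed subsectors of $\Sigma$.}

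The matrix $\Pi$ has eigenvectors $v_j=(\omega^{ij})_{0\le i\le n}$ and eigenvalues $\omega^j$. A diagonal matrix of trace zero has zero diagonal in this basis. Each sector
\[
\Sigma_a=\{\pi a/r<\arg s<\pi+\pi(a+1)/r\},\qquad a\in\Z,
\]
contains exactly $r$ consecutive rays with argument in $\frac\pi r\Z$, so the theorem applies to it. For fixed $x$, the first equation of \eqref{lax} thus has {\em canonical solutions}
\begin{align*}
Y_{a,j}&=e^{-w}(v_j+O(1/s))\,e^{-\omega^js}&&(s\to\infty\text{ in }\Sigma_a),\\
\tilde Y_{a,j}&=e^{w}(v_j+O(1/\sigma))\,e^{-\omega^{-j}\sigma}&&(s\to0\text{ in }\Sigma_a),
\end{align*}
with $j\in\Z/r\Z$. The {\em connection matrix} on $\Sigma_a$ expresses the second basis in terms of the first.

\subsection{The limiting system}

The next proposition replaces the Iwasawa factorization. It holds whether or not there is resonance.

\begin{proposition}\label{limit}
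There is an invertible matrix $T(x,s)=I+O(1/s)$, entire in $1/s$ and tending to $I$ as $x\to0$, such that the elements of $\cS$ are precisely the functions $\Psi=e^{-w}T\phi$, where $\phi=\phi(s)$ solves
\begin{equation}\label{hyp}
s\,\partial_s\phi=-(s\Pi+m)\phi .
\end{equation}
\end{proposition}

\begin{proof}
Put $B=\sum q_iE_{i,i-1}$. In terms of $U=e^w\Psi$, the system \eqref{lax} is
\[
s\,\partial_sU=(-s\Pi+w'+s^{-1}B)U,\qquad U'=-2s^{-1}BU .
\]
By Lemma \ref{apriori}, $B$ is integrable at $u=-\infty$. So we may define $T$ by
\begin{equation}\label{volterra}
T'=-2s^{-1}BT,\qquad T|_{x=0}=I .
\end{equation}
Its Picard series is an everywhere convergent power series in $1/s$, and $\det T=1$. The second equation for $U$ says that $U=T\phi$ with $\phi$ independent of $x$. As $x\to0$ we have $U\to\phi$ locally uniformly in $s$, while $w'\to-m$ and $B\to0$. The first equation therefore becomes \eqref{hyp}. The map $\Psi\mapsto\phi$ is injective, and both spaces have dimension $r$.
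\end{proof}

Since $T=I+O(1/s)$, the $Y_{a,j}$ correspond to the canonical solutions $(v_j+O(1/s))e^{-\omega^js}$ of \eqref{hyp}. In particular they belong to $\cS$.

\section{Monodromy data for the limiting system}\label{limitsec}

\head{Analysis at $s=0$.}

For $i\in\Z$ put $\nu_i=i-m_i$. Then
\[
\nu_i-\nu_{i-1}=\alpha_i\ge0,\qquad\nu_{i+r}=\nu_i+r,\qquad\nu_{n-i}=n-\nu_i .
\]
A {\em block} is a maximal set $\{k,\dots,k+p-1\}$ of consecutive integers on which $\nu$ is constant. The blocks, taken modulo $r$, partition $\Z/r\Z$. Let $\Lambda$ be the sum of those $E_{i,i+1}$ for which $\nu_i=\nu_{i+1}$. It is nilpotent, and $\Delta\Lambda\Delta=\Lambda^T$. In the generic case every block has length $p=1$, and $\Lambda=0$.

With $\hat\phi=s^m\phi$, equation \eqref{hyp} becomes
\begin{equation}\label{chain}
s\,\partial_s\hat\phi_i=-s^{\alpha_{i+1}}\hat\phi_{i+1}.
\end{equation}
Thus $s^\Lambda\hat\phi$ satisfies a linear equation whose coefficient matrix, with respect to $s\partial_s$, is $O(s^\delta)$. Hence
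\begin{equation}\label{frob}
\hat\phi=s^{-\Lambda}\beta+O(s^\delta)\qquad(s\to0,\ \arg s\text{ bounded}),
\end{equation}
and $\Psi\mapsto\beta=\beta(\Psi)$ is an isomorphism $\cS\to\C^r$. We use it to regard $\Lambda$ as an operator on $\cS$.

The operator $R$ replaces $\hat\phi_i(s)$ by $\omega^{\nu_i}\hat\phi_i(\omega s)$, so in these coordinates
\begin{equation}\label{R}
R=\diag(\omega^{\nu_i})\,\omega^{-\Lambda}.
\end{equation}
Different blocks modulo $r$ have different eigenvalues. Therefore $\C[R]$ consists of the operators which act on each block as a polynomial in $\Lambda$. By \eqref{dihedral}, $\iota$ takes the block of $i$ to the block of $n-i$, and $\iota\Lambda\iota=-\Lambda$.

\head{Analysis at $s=\infty$.}

Put $y=Y_{-1,0}$ and $\tilde y=\iota y$. On a ray with $|\arg s|<\pi/r$, the function $e^{-s}$ is exponentially smaller than all the other $e^{-\omega^js}$. So a solution which is $O(|s|^A|e^{-s}|)$ on such a ray is a multiple of $y$. Each of $\Sigma_0$ and $\Sigma_{-r-1}$ contains such rays, so $Y_{0,0}=y=Y_{-r-1,0}$. Consequently, throughout $|\arg s|<\pi+\pi/r$,
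\begin{equation}\label{wide}
\begin{aligned}
y&=e^{-w}(v_0+O(1/s))e^{-s}&&(s\to\infty),\\
\tilde y&=e^{w}(v_0+O(1/\sigma))e^{-\sigma}&&(s\to0).
\end{aligned}
\end{equation}

\head{The Mellin transform.}

\begin{lemma}\label{mellin}
Let $\hat\phi$ correspond to $y$, and put $F_i(\eta)=\int_0^\infty s^{\eta-1}\hat\phi_i(s)\,ds$ for $\operatorname{Re}\eta>0$. Then
\begin{equation}\label{F}
F_i(\eta)=(2\pi)^{-n/2}\,r^{\eta+m_i-\frac12}\prod_{j=i}^{i+n}\Gamma\Bigl(\frac{\eta+\nu_j-\nu_i}r\Bigr).
\end{equation}
For any function $g$ holomorphic near $0$ we have
\begin{equation}\label{res}
\beta_i(g(\Lambda)y)=\Res_{\eta=0}g(\eta)F_i(\eta).
\end{equation}
The vector $y$ is cyclic for $R$.
\end{lemma}

\begin{proof}
Integration by parts in \eqref{chain} gives
\begin{equation}\label{rec}
F_{i+1}(\eta+\alpha_{i+1})=\eta F_i(\eta).
\end{equation}
After $r$ steps we obtain $F_i(\eta+r)=F_i(\eta)\prod_{j=i}^{i+n}(\eta+\nu_j-\nu_i)$. The right side of \eqref{F} satisfies the same equation, so the quotient of the two sides has period $r$.

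Now let $\eta\to+\infty$. The left side is asymptotic to $\Gamma(\eta+m_i)$, because $\hat\phi_i\sim s^{m_i}e^{-s}$. So is the right side, by $\Gamma(\xi+a)\sim\xi^a\Gamma(\xi)$, the relation $\sum m_j=0$, and Gauss's formula
\[
\prod_{l=0}^n\Gamma\Bigl(\frac{\xi+l}r\Bigr)=(2\pi)^{n/2}r^{\frac12-\xi}\,\Gamma(\xi).
\]
A periodic function with limit $1$ is equal to $1$. This proves \eqref{F}.

By \eqref{frob} and $\int_0^1s^{\eta-1}(-\log s)^a\,ds=a!\,\eta^{-a-1}$, the principal part of $F_i$ at $0$ is $\sum_a\beta_i(\Lambda^ay)\,\eta^{-a-1}$. This is \eqref{res}. Finally, if $\{k,\dots,k+p-1\}$ is a block, then $F_k$ has a pole of order exactly $p$ at $0$. So $\beta_k(\Lambda^{p-1}y)\ne0$ for every block, which makes $y$ cyclic.
\end{proof}

\section{Monodromy data for the full system}\label{fullsec}

We show first that the canonical solutions at the two poles arise from $y$ and $\tilde y$ by the same operators. Write
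\[
\prod_{i=0}^n(1-\omega^{\nu_i}\xi)=\sum_{j=0}^r\chi_j\xi^j .
\]
Then $\chi_0=1$, and $\chi_r=-1$ because $\sum_{i=0}^n\nu_i=rn/2$. Put
\[
Z_a=1\quad(-r\le a\le0),\qquad Z_a=\sum_{j=0}^a\chi_jR^{-j}\quad(1\le a\le n).
\]

\begin{lemma}[Canonical solutions]\label{stokes}
Choose the representative of $j$ modulo $r$ so that $-r\le a+2j\le n$. Then
\[
Y_{a,j}=R^jZ_{a+2j}\,y,\qquad\tilde Y_{a,j}=R^jZ_{a+2j}\,\tilde y .
\]
\end{lemma}

\begin{proof}
From the definitions, $Y_{a,j}=R^jY_{a+2j,0}$ and $\tilde Y_{a,j}=R^j\tilde Y_{a+2j,0}$. So we may assume that $j=0$. For $-r\le a\le0$ the assertion is contained in \eqref{wide}.

Let $1\le a\le n$ and $\theta=\arg s$. By \eqref{wide}, $R^{-l}y$ has size $\exp(-|s|\cos(\theta-2\pi l/r))$ when $|\theta-2\pi l/r|<\pi+\pi/r$. For $1\le l\le n$, it is therefore exponentially smaller than $e^{-s}$ when $\pi l/r<\theta<\pi+\pi l/r$. The Cayley--Hamilton theorem and \eqref{R} give
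\begin{equation}\label{CH}
y+\sum_{l=1}^a\chi_lR^{-l}y=R^{-r}y-\sum_{l=a+1}^n\chi_lR^{-l}y .
\end{equation}
The left side has the asymptotic form required of $Y_{a,0}$ for $\pi a/r<\theta<\pi+\pi/r$. The right side has it for $\pi-\pi/r<\theta<\pi+\pi(a+1)/r$. These two sectors cover $\Sigma_a$.

As $s\to0$, $R^{-l}\tilde y$ has size $\exp(-|\sigma|\cos(\theta-2\pi l/r))$ in the same range of $\theta$. So the same argument applies to $\tilde y$.
\end{proof}

\begin{theorem}[The connection operator]\label{operator}
There is a unique $\cE\in\C[R]$ with $\tilde y=\cE y$. It satisfies $\iota\cE\iota=\cE^{-1}$, and $\tilde Y_{a,j}=\cE Y_{a,j}$ for all $a,j$.
\end{theorem}

\begin{proof}
Existence and uniqueness hold because $y$ is cyclic. We have $y=\iota\tilde y=(\iota\cE\iota)\cE y$, and $\iota\cE\iota\in\C[R]$ by \eqref{dihedral}. Hence $(\iota\cE\iota)\cE=1$. The last assertion follows from Lemma \ref{stokes}.
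\end{proof}

Thus the connection matrix on $\Sigma_a$ is the matrix of $\cE$ in the basis $Y_{a,j}$. On a block $\{k,\dots,k+p-1\}$ we write $\cE=e_k(\Lambda)$, where $e_k$ is a polynomial of degree less than $p$ with $e_k(0)\ne0$.

To find $e_k$ we evaluate solutions at $s=\sigma=x$ and let $x\to0$. Introduce a second system of coordinates on $\cS$ by $\tilde\beta(\Psi)=\Delta\beta(\iota\Psi)$.

\begin{lemma}\label{match}
There are block diagonal matrices $L(x)$ and $\tilde L(x)$, respectively lower and upper unitriangular on each block and tending to $I$ as $x\to0$, such that
\[
e^{2\hat w}\,\tilde L\,x^{-\Lambda^T}\tilde\beta(\Psi)=L\,x^{-\Lambda}\beta(\Psi)+O(x^\delta)\qquad\text{for all }\Psi\in\cS .
\]
\end{lemma}

\begin{proof}
Fix $x$, and put $\hat T(\xi)=x^mT(\xi,x)x^{-m}$ for $0<\xi\le x$. By \eqref{volterra},
\[
\xi\,\partial_\xi\hat T=-2\sum_ix^{-\alpha_i}q_i(\xi)E_{i,i-1}\,\hat T,\qquad\hat T(0)=I .
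\]
By Lemma \ref{apriori}, $\int_0^xx^{-\alpha_i}q_i(\xi)\,d\xi/\xi$ is $O(1/|u|)$ if $\alpha_i=0$, and $O(x^\delta)$ if $\alpha_i>0$. Omit the terms with $\alpha_i>0$, and let $L$ be the value at $\xi=x$ of the solution of the resulting equation. Then $L$ has the stated properties, and $\hat T(x)=L+O(x^\delta)$ by Gronwall's inequality. Proposition \ref{limit} and \eqref{frob} give
\[
e^{\hat w}\Psi(x,x)=\hat T(x)\hat\phi(x)=L\,x^{-\Lambda}\beta(\Psi)+O(x^\delta).
\]
Apply this to $\iota\Psi$ and multiply by $\Delta$. With $\tilde L=\Delta L\Delta$ we obtain
\[
e^{-\hat w}\Psi(x,x)=\tilde L\,x^{-\Lambda^T}\tilde\beta(\Psi)+O(x^\delta).
\]
Now eliminate $\Psi(x,x)$, using $e^{2\hat w}=O(|u|^A)$.
\end{proof}

\begin{theorem}[Connection matrix in the generic case]\label{generic}
Let $w$ be a local solution with all $\alpha_i>0$. Then $2w_k=\gamma_k\log x+\rho_k+O(x^\delta)$ for some $\rho_k\in\R$, and the eigenvalue $e_k$ of $\cE$ on the $\omega^{\nu_k}$-eigenspace of $R$ is given by \eqref{main}.
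\end{theorem}

\begin{proof}
Here $\Lambda=0$ and $L=\tilde L=I$. Take $\Psi=\tilde y$ in Lemma \ref{match}. As $\beta_k(\tilde y)=e_k\beta_k(y)$ and $\tilde\beta_k(\tilde y)=\beta_{n-k}(y)$, Lemma \ref{mellin} gives
\[
e^{2\hat w_k}+O(x^\delta)=e_k\,\frac{\Res_{\eta=0}F_k}{\Res_{\eta=0}F_{n-k}}
=e_k\,r^{2m_k}\prod_{j=1}^n\frac{\Gamma((\nu_{k+j}-\nu_k)/r)}{\Gamma((\nu_k-\nu_{k-j})/r)} .
\]
The right side is a nonzero constant, which we call $e^{\rho_k}$. Since $\nu_{k+r-j}-\nu_k=r-(\nu_k-\nu_{k-j})$, this is \eqref{main}.
\end{proof}

\head{The case $n=3$.}

The o.d.e.\ in \cite{GIL3} is $\Psi_\zeta=(-\zeta^{-2}W-\zeta^{-1}w'+x^2W^T)\Psi$. Let $\Omega=(\omega^{ij})$. On the sector $-\frac{3\pi}4<\arg\zeta<\frac\pi2$ it has canonical solutions
\[
\Psi^{(0)}_1\sim e^{-w}\Omega\,e^{d/\zeta}\quad(\zeta\to0),\qquad
\Psi^{(\infty)}_{3/4}\sim e^w\Omega^{-1}e^{x^2\zeta d}\quad(\zeta\to\infty).
\]
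The canonical solution at $\infty$ on the next sector is $\Psi^{(\infty)}_1=\Psi^{(\infty)}_{3/4}Q^{(\infty)}_{3/4}$. The matrices $E_1$ and $\Eg$ are defined by
\[
\Psi^{(\infty)}_1=\Psi^{(0)}_1E_1,\qquad\Eg=\tfrac14CQ^{(\infty)}_{3/4},\qquad C=\textstyle\sum E_{i,-i}.
\]
As in \cite{GIL3}, let
\[
P=I-\Bigl(\sum_{i=0}^3\omega^{-\nu_i}\Bigr)E_{0,1},\qquad
K=\bigl(\omega^{(l-2)\nu_k}\bigr)_{0\le l,k\le3}.
\]
The entry $P_{0,1}$ is written there as $\omega^{1/2}s_1^\R$.

\begin{corollary}\label{four}
For $n=3$ and any generic local solution,
\[
E_1=(PK)^{-T}\diag(e_1^\R,\,e_2^\R,\,1/e_2^\R,\,1/e_1^\R)\,(PK)^T\,\Eg,
\]
where
\begin{align*}
e_1^\R&=e^{\rho_0}\,2^{2\gamma_0}\,\Theta\bigl(\tfrac{1+\gamma_0}4\bigr)\,\Theta\bigl(\tfrac{4+\gamma_0+\gamma_1}8\bigr)\,\Theta\bigl(\tfrac{6+\gamma_0-\gamma_1}8\bigr),\\
e_2^\R&=e^{\rho_1}\,2^{2\gamma_1}\,\Theta\bigl(\tfrac{3+\gamma_1}4\bigr)\,\Theta\bigl(\tfrac{4+\gamma_0+\gamma_1}8\bigr)\,\Theta\bigl(\tfrac{2-\gamma_0+\gamma_1}8\bigr).
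\end{align*}
\end{corollary}

\begin{proof}
Let $J=\diag(1,-1,1,-1)$ and $s=1/\zeta$. As $JWJ=-W$, multiplication by $J$ converts the above o.d.e.\ to the first equation of \eqref{lax}. The sector becomes $\Sigma_{-2}$. Using $4\Omega^{-1}C=\Omega$, $CdC=d^{-1}$ and $Jv_j=v_{j-2}$, we see that $J\Psi^{(0)}_1$ and $4J\Psi^{(\infty)}_{3/4}C$ have columns $Y_{-2,j}$ and $\tilde Y_{-2,j}$ respectively, for $j=-2,-1,0,1$. Hence $E_1(\Eg)^{-1}$ is the matrix of $\cE$ in the basis $J\Psi^{(0)}_1$.

By Lemma \ref{stokes} and \eqref{CH}, the first column of $J\Psi_1^{(0)}$ is $R^2Z_2y=R^{-2}y-\chi_3R^{-1}y$. Here $\chi_3=\sum\omega^{-\nu_i}$, since $\chi_4=-1$. Lemma \ref{stokes} also gives the other columns, and we find
\begin{equation}\label{basis}
J\Psi^{(0)}_1=(R^{-2}y,\,R^{-1}y,\,y,\,Ry)\,P^T .
\end{equation}
Let $y^{(k)}$ be the component of $y$ in the $\omega^{\nu_k}$-eigenspace of $R$. The right side of \eqref{basis} is $(y^{(0)},\dots,y^{(3)})(PK)^T$, and $\cE y^{(k)}=e_ky^{(k)}$. We have $e_0e_3=e_1e_2=1$ by Theorem \ref{operator}, and $e_0=e_1^\R$, $e_1=e_2^\R$ by \eqref{main}.
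\end{proof}

\begin{remark}[Holomorphic data]\label{hol}
Given holomorphic data $c_iz^{k_i}$ with $k_i>-1$, put $N=\sum(k_i+1)$ and $c=\prod c_i$. The corresponding solution in \cite{GIL3} is by definition $w_i=\log(b_i/\hat c_ix^{m_i})$, where $\alpha_i=4(k_i+1)/N$ and
\[
\hat c_0=c_0^{-1/2}c^{(1-2m_0)/8}(N/4)^{m_0},\qquad
\hat c_1=c_2^{1/2}c^{-(1+2m_1)/8}(N/4)^{m_1}.
\]
The $b_i$ come from factorizing a loop which tends to the identity, so $b_i\to1$. Thus $e^{\rho_i}=\hat c_i^{-2}$, and Corollary \ref{four} becomes Theorem 4.5 of \cite{GIL3}. The hypothesis $m_i-m_j\notin\Z$ made there is not needed.

In the arXiv text, the factors $2^{2\gamma_i}$ are missing from the statement of that theorem, though its proof produces them, and $2^{\gamma_1}$ in Corollary 4.8 should be $2^{2\gamma_1}$.
\end{remark}

\section{The global solutions}\label{globalsec}

In this section resonance is allowed.

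\begin{theorem}\label{global}
If $w$ is global, then $\cE=1$. For $n=3$ this says that $E_1=\Eg$.
\end{theorem}

\begin{proof}
The system \eqref{cone} is now defined on the whole quadrant $s,\sigma>0$. Call a solution {\em nonnegative} if all its components are $\ge0$ there. The off-diagonal entries of both coefficient matrices are $\le0$. Hence nonnegativity of the components is preserved when $s$ or $\sigma$ decreases.

For $l\ge1$, the solution with value $v_0=(1,\dots,1)^T$ at $s=\sigma=l$ therefore has components $\ge0$ on $(0,l]^2$. Rescale it to have norm $1$ at $(1,1)$, and take a convergent subsequence as $l\to\infty$. The limit is a nonzero nonnegative solution $\Psi$.

Any such solution is a positive multiple of $y$. Indeed, $\phi=\lim_{x\to0}e^w\Psi$ has components $\ge0$ for $s>0$. By \eqref{hyp}, their sum $S$ satisfies $\partial_sS\le(-1+A/s)S$. So $\phi=O(s^Ae^{-s})$ as $s\to+\infty$, and $\Psi$ is a multiple of $y$. The multiple is positive by \eqref{wide}.

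The solution $\iota\Psi$ is also nonnegative, so $\iota y$ is a positive multiple of $y$. As $\iota^2=1$, we conclude that $\iota y=y$.
\end{proof}

\begin{corollary}[Asymptotic data for generic global solutions]
If $w$ is global and all $\alpha_i>0$, then
\[
e^{-\rho_k}=r^{\gamma_k}\prod_{j=1}^n\Theta\bigl((\alpha_k+\dots+\alpha_{k-j+1})/r\bigr).
\]
\end{corollary}

With Remark \ref{hol}, this gives Corollaries 5.2 and 5.3 of \cite{GIL3}. The converse of Theorem \ref{global} depends on the following uniqueness statement.

\begin{proposition}\label{unique}
A local solution is determined by $m$ and the polynomials $e_k$.
\end{proposition}

\begin{proof}
Let $w$ and $w^\circ$ have the same data. Multiplication by $X=e^{-w^\circ}T^\circ T^{-1}e^w$ maps $\cS$ to $\cS^\circ$ and preserves $\phi$. So it commutes with $R$ and takes $y$ to $y^\circ$. It also takes $\iota y=\cE y$ to $\iota y^\circ=\cE y^\circ$. By \eqref{dihedral} and cyclicity it commutes with $\iota$, that is,
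\[
X(x,s)=\Delta X(x,x^2/s)\Delta .
\]
Thus $X$ is entire in $s$ as well as in $1/s$, and so is independent of $s$. Its values at $s=\infty$ and $s=0$ are $e^{w-w^\circ}$ and $e^{w^\circ-w}$. Hence $w=w^\circ$.
\end{proof}

It is known that, for each $m$ with $m_i+m_{n-i}=0$ and all $\alpha_i\ge0$, there is a global solution with $w_i/\log x\to-m_i$. See \cite{GIL1} for $n=3$, and \cite{Mo} or section 10 of \cite{GIL4} in general. By Theorem \ref{global} and Proposition \ref{unique}, {\em a local solution extends to a global one if and only if $\cE=1$.}

\section{Resonance: the connection matrix and the asymptotics}\label{resonance}

Only the last step, Theorem \ref{generic}, has to be extended. For a block $\{k,\dots,k+p-1\}$ put
\begin{align*}
G_k(\eta)&=r^{2m_k+2\eta-1}\prod_{j=k}^{k+n}\Theta\Bigl(\frac{\eta+\nu_j-\nu_k}r\Bigr),\\
\tau_k(u)&=\Res_{\eta=0}\ e_k(\eta)\,G_k(\eta)\,e^{-2\eta u}.
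\end{align*}
The function $G_k$ has a pole of order exactly $p$ at $0$, so $\tau_k$ is a polynomial of degree $p-1$.

\begin{theorem}[Connection matrix in all cases]\label{resonant}
For any local solution, any block as above, and $1\le l\le p$, we have
\begin{equation}\label{hankel}
e^{2(\hat w_k+\dots+\hat w_{k+l-1})}
=\det\Bigl((-1)^a\,2^{-a-b}\,\tau_k^{(a+b)}(u)\Bigr)_{0\le a,b<l}+O(x^\delta).
\end{equation}
In particular, $\tau_k$ is the unique polynomial with $x^{2m_k}e^{2w_k}=\tau_k(\log x)+O(x^\delta)$, and it determines $\cE$ on the block by
\begin{equation}\label{invert}
e_k(\eta)\equiv\frac1{G_k(\eta)}\sum_{a=0}^{p-1}\frac{\tau_k^{(a)}(0)}{(-2)^a\,\eta^{a+1}}\pmod{\eta^p}.
\end{equation}
For a global solution, \eqref{hankel} holds with $e_k=1$.
\end{theorem}

\begin{proof}
Define the block diagonal matrix $H$ by $\beta=H\tilde\beta$. The operator $\Lambda$ acts as $-\Lambda^T$ in the coordinates $\tilde\beta$, so $\Lambda H=-H\Lambda^T$. Lemma \ref{match} now gives
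\[
L^{-1}e^{2\hat w}\tilde L=x^{-2\Lambda}H+O(x^\delta).
\]
On our block, the leading $l\times l$ minor of the left side is the left side of \eqref{hankel}. It remains to compute $x^{-2\Lambda}H$.

By \eqref{rec}, $F_{i+1}=\eta F_i$ whenever $i$ and $i+1$ lie in the same block. For $0\le b<p$ put
\[
g_b(\eta)=\frac{-1}{\eta\,F_{n-k-b}(-\eta)}=\frac{-(-\eta)^b}{\eta\,F_{n-k}(-\eta)} .
\]
This is holomorphic at $0$, as every $F_i$ has a pole there. Let $\Psi_b$ be the component of $g_b(\Lambda)\tilde y$ in our block. By \eqref{res} and $\iota\Lambda\iota=-\Lambda$, for $0\le a<p$ we have
\[
\tilde\beta_{k+a}(\Psi_b)=\beta_{n-k-a}(g_b(-\Lambda)y)=\Res_{\eta=0}\eta^{b-a-1}=\delta_{ab}.
\]
So $\beta(\Psi_b)$ is column $k+b$ of $H$. Using $\tilde y=\cE y$ and \eqref{res} again, we get
\[
(x^{-2\Lambda}H)_{k+a,k+b}
=\Res_{\eta=0}\ x^{-2\eta}\,e_k(\eta)\,\eta^a(-\eta)^b\,\frac{F_k(\eta)}{-\eta F_{n-k}(-\eta)} .
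\]
From \eqref{F}, $\nu_{n-j}=n-\nu_j$ and $-\eta\,\Gamma(-\eta/r)=r\,\Gamma(1-\eta/r)$, we find
\[
-\eta F_{n-k}(-\eta)=(2\pi)^{-n/2}\,r^{\frac12-\eta-m_k}\prod_{j=k}^{k+n}\Gamma\Bigl(1-\frac{\eta+\nu_j-\nu_k}r\Bigr).
\]
The quotient in the residue is therefore $G_k(\eta)$, and the residue equals $(-1)^a2^{-a-b}\tau_k^{(a+b)}(u)$. This proves \eqref{hankel}.

The sum in \eqref{invert} is the principal part of $e_kG_k$, by the definition of $\tau_k$. The last assertion is Theorem \ref{global}.
\end{proof}

As $e^{2\hat w_k}$ is real and positive, $e_k$ has real coefficients and $e_k(0)>0$. If $k^*$ is the first index of the block of $n-k$, then Theorem \ref{operator} gives
\begin{equation}\label{unitary}
e_{k^*}(-\eta)\,e_k(\eta)\equiv1\pmod{\eta^p}.
\end{equation}

\head{The case $n=3$.}

Formula \eqref{basis} did not use genericity. For each block, let $y^{(k)}$ be the component of $y$ in it, and put $\Lambda^{p-1}y^{(k)},\dots,\Lambda y^{(k)},y^{(k)}$ in positions $k,\dots,k+p-1$. In this basis of $\cS$, the matrix of $\cE$ is $\bigoplus e_k(\Lambda)$. By \eqref{R}, the matrix $K$ is replaced by
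\[
\tilde K_{l,\,k+p-1-a}=\omega^{(l-2)\nu_k}\,\frac{((2-l)\log\omega)^a}{a!}\qquad(0\le l\le3,\ 0\le a<p).
\]
Hence every local solution has
\begin{equation}\label{Eres}
E_1=(P\tilde K)^{-T}\Bigl(\bigoplus e_k(\Lambda)\Bigr)(P\tilde K)^T\,\Eg .
\end{equation}

Since $\alpha_1=\alpha_3$, blocks have length $1$, $2$ or $4$. For length $1$, \eqref{main} holds unchanged. For the others we use
\[
\Theta(\xi)=\xi^{-1}\exp\bigl(-2\euler\xi-\tfrac23\zeta(3)\xi^3+O(\xi^5)\bigr),
\]
where $\euler$ is Euler's constant.

For length $2$, write $e_k=e^\R(1+f^\R\eta)$. With $\xi_j=(\nu_{k+j}-\nu_k)/4$ and $\psi=\Gamma'/\Gamma$, put
\[
\kappa=4^{2m_k+1}\Theta(\xi_2)\Theta(\xi_3),\qquad
\kappa_1=\tfrac14\sum_{j=2,3}\bigl(\psi(\xi_j)+\psi(1-\xi_j)\bigr)-\euler .
\]
Then
\begin{equation}\label{two}
\tau_k=e^\R\kappa\,\bigl(f^\R+\kappa_1-2\log\tfrac x4\bigr).
\end{equation}
For length $4$ we have $m_k=-\frac32$, and $e_k=1+f_1^\R\eta+\frac12(f_1^\R)^2\eta^2+f_2^\R\eta^3$ by \eqref{unitary}. Then
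\begin{equation}\label{vertex}
\tau_k=\tfrac16\bigl(f_1^\R-2\euler-2\log\tfrac x4\bigr)^3+f_2^\R-\tfrac16(f_1^\R)^3-\tfrac1{24}\zeta(3).
\end{equation}

\begin{remark}[Holomorphic data in the resonant cases]
The resonant solutions of \cite{GIL3} are labelled by the leading terms in Table 3 there. With $\mu=\hat c_{k+1}/\hat c_k$ and $\ell=\frac12\log(c/N^4)-2\log\frac x4$, these are
\[
\tau_k=\hat c_k^{-2},\qquad
\tau_k=\frac{\mu+\ell}{\hat c_k\hat c_{k+1}},\qquad
\tau_k=\frac{(\ell-\mu)^3+\mu^3}6-\hat c_k^{-2}
\]
for lengths $1$, $2$, $4$ respectively. Comparison with \eqref{two} and \eqref{vertex} gives
\begin{align*}
e^\R&=(\kappa\,\hat c_k\hat c_{k+1})^{-1},&
f^\R&=\mu+\tfrac12\log\tfrac c{N^4}-\kappa_1,\\
f_1^\R&=2\euler+\tfrac12\log\tfrac c{N^4}-\mu,&
f_2^\R&=\tfrac16\bigl((f_1^\R)^3+\mu^3\bigr)+\tfrac1{24}\zeta(3)-\hat c_k^{-2}.
\end{align*}
These are the entries of Table 4 of \cite{GIL3}, so \eqref{Eres} is Theorem 7.8 of that paper.
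\end{remark}

For global solutions we put $e^\R=1$ and $f^\R=f_1^\R=f_2^\R=0$. Then \eqref{hankel} gives the asymptotics of Corollary 8.3 of \cite{GIL3}, which were checked numerically in \cite{Li}. At the vertex $(\gamma_0,\gamma_1)=(3,1)$, for instance, with $\lambda=\euler+\log\frac x4$ we obtain
\begin{align*}
x^{-3}e^{2w_0}&=-\tfrac43\lambda^3-\tfrac1{24}\zeta(3)+O(x^\delta),\\
x^{-4}e^{2(w_0+w_1)}&=\tfrac43\lambda^4-\tfrac1{12}\zeta(3)\lambda+O(x^\delta).
\end{align*}

\end{document}
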